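# Spectral curves for bi-Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a pencil of Poisson structures of Kronecker type on a complex algebraic variety, with algebraic symplectic leaves. No Lax pair is given, and the Liouville fibres are not assumed to be tori. Apart from an "inert" part, which can be arbitrary, we prove the following. (a) The action variables are Cauchy transforms, in the parameter of the pencil, of the periods of the symplectic leaves. (b) If the leaves carry no holomorphic two-forms, the system has a spectral curve whose coefficients are the Casimirs. (c) For Lenard chains with a nodal degeneration, this curve can be taken to be a cameral cover for a root system. An example shows that the hypothesis on two-forms cannot be dropped.

## 1. Introduction

The aim of this paper is to recover spectral curves from compatible Poisson brackets alone. Harnad and Hurtubise [HH] go in the other direction. Starting from the $r$-matrix systems, they construct linear families of brackets and show that the Casimirs of all these brackets together trace out the spectral curve. This explains, for those systems, the theorem of Gel'fand and Zakharevich [GZ1] that the Casimirs of a pencil form an integrable system. One would like to know whether there is a spectral curve behind every such pencil. The question is a global one, since locally pencils depend on arbitrary functions [GZ2].

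Let $\Pi_x=\Pi_0+x\Pi_1$, $x\in\mathbb P^1$, be Poisson structures on a smooth irreducible complex variety $M$. We make two assumptions throughout.

- At a general point all the $\Pi_x$ have the same rank $2g$. This is the Kronecker condition, under which the Casimirs form a complete set of integrals [Bo].
- The symplectic leaves through such points are algebraic.

The Casimirs then define a Liouville fibration $\pi:M\to B$. The general symplectic leaves of all the brackets form a variety $Z$. Those containing a given fibre $M_b$ form a rational curve $\ell_b$ in $Z$, parametrized by $x$.

The periods of the flows single out a family of abelian varieties $A_b$. When the system is algebraically integrable, $A_b$ is the Liouville torus, up to isogeny. A simple factor of this family is *inert* if some part of it is constant along a family of symplectic leaves which fills $M$. We split $A$ up to isogeny as $A^{\rm in}\times A^{\rm mov}$, the first part collecting the inert factors. Section 2 has the precise definitions. No restriction on $A^{\rm in}$ can be expected: every integrable system extends trivially to a pencil, and is then entirely inert (Section 5).

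A finite cover $X\to Z$ restricts to covers $S_b\to\mathbb P^1$ of the curves $\ell_b$. They have plane models
$$\zeta^m+c_1(x,b)\zeta^{m-1}+\dots+c_m(x,b)=0,\tag{1.1}$$
where the $c_j$ are rational and *$c_j(x,\cdot)$ is a Casimir of $\Pi_x$*. We say that a family of abelian varieties *has a spectral curve* if, for some $X$, it is an isogeny factor of a power of the family ${\rm Jac}(S_b)$ over a dense open subset of $B$.

**Theorem 1.** *Suppose that a smooth projective model of the general symplectic leaf has no non-zero holomorphic two-form. Then $A^{\rm mov}$ has a spectral curve.*

The hypothesis holds whenever the leaves are unirational. It holds, for instance, for every argument shift pencil of Kronecker type on the dual of an algebraic Lie algebra. For algebraically integrable systems the theorem yields a Lax matrix with spectral parameter $x$ (Corollary (3.6)). It rests on a formula which needs no hypothesis on two-forms.

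**Theorem 2.** *Suppose that the $M_b$ are abelian varieties with no inert factor. Let $b$ be general, $\gamma\in H_1(M_b,\mathbb Q)$ and $\lambda\in\mathbb C$. There is a cycle $\Gamma$ on $\ell_b-\{\lambda\}$, with coefficients in the two-cycles of the symplectic leaves, such that*
$$a_\gamma=\frac1{2\pi i}\int_\Gamma\frac{[\omega_x]\,dx}{x-\lambda}$$
*is, near $b$, an action variable of $\gamma$ for $\Pi_\lambda$. Here $\omega_x$ is the symplectic form on the leaf of $\Pi_x$ containing $M_b$.*

Two-cycles are taken modulo those lying in the tori. The version for arbitrary fibres is Proposition (3.1).

In most examples the Casimirs come in Lenard chains, that is, they are polynomials in $x$ whose coefficients are coordinates on $B$. A root system then appears.

**Theorem 3.** *Suppose that the pencil is given by Lenard chains, of any number and any positive lengths. Let $A'$ be a simple factor of $A$ which has a spectral curve, and which has a nodal degeneration along a hypersurface that is not a union of leaves. Then there are a root system $R$, with isomorphic components, and a Galois cover $X\to Z$ with group $G$,*
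$$W(R)\subset G\subset{\rm Aut}(R),$$
*such that the Prym variety ${\rm Hom}_G(\mathbb ZR,{\rm Jac}(S_b))^0$ is isogenous to the product of $A'_b$ and a fixed abelian variety. The cover $X$ and the representation $\mathbb QR$ of $G$ are determined by $A'$.*

For $G=W(R)$ these Prym varieties are, up to isogeny, the tori of the Hitchin systems [Do].

**Theorem 4.** *There is an algebraically integrable pencil with three Lenard chains, on a rationally connected variety of dimension nine, whose tori have no inert factor and no spectral curve.*

We recover the curve and the action variables. We do not prove that the brackets themselves are $r$-matrix brackets.

The space $Z$ is the algebraic version of the twistor space of [GZ1], and the contour argument in Section 3 is that of the Penrose transform [EPW]. Falqui and Pedroni [FP] and Degiovanni and Magnano [DgM] obtain curves from a pencil together with extra data, namely a transversal distribution or a third bracket. Veselov and Novikov [VN] study action variables of the above type, with the curve given in advance. Root systems arising from the sections of a single Lagrangian fibration occur in Seiberg–Witten theory [CC]. Theorem 3 uses Brylinski's Radon transform [Br], which has also been applied to compact Lagrangian fibrations [JS].

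Section 2 sets up the spaces involved. Theorems 1 and 2 are proved in Section 3, and Theorem 3 in Section 4. Section 5 contains the examples.

## 2. Phase spaces

### a) The Liouville fibration

We begin by replacing $M$ by a dense open subset, and recall the Kronecker web of the pencil ([GZ2], [Z], [Pa]). The images of the $\Pi_x$ meet in a distribution of rank $g$, Lagrangian for each of them. Finitely many $\Pi_x$ suffice to cut it out, so its leaves are algebraic. We may thus take them to be the fibres of a smooth map $\pi:M\to B$ onto a smooth variety. We may also take $M$ to be the complement of a relative normal crossing divisor in a smooth projective family $\bar\pi:\bar M\to B$.

The Hamiltonian vector fields of functions on $B$, for all the brackets at once, commute and form a vector bundle $F^*$ of rank $g$ on $B$. The vectors $v\in F_b$ are therefore closed one-forms on $M_b$. We call them the *time forms*. The map $T^*B\to F^*$ given by $\Pi_x$ is onto, and its transpose
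$$i_x=i_0+xi_1:F\to TB\tag{2.1}$$
embeds $F$ as the tangent bundle of a foliation. Its leaves are the images of the symplectic leaves of $\Pi_x$.

On these leaves, define a one-form $\eta$ with values in $H^1(M_b,\mathbb C)$ by
$$\eta(i_xv)=[v].$$
If $\gamma$ is a locally constant family of cycles in the fibres, $\langle\gamma,\eta\rangle$ is up to sign the integral of the symplectic form along $\gamma$. Hence $\eta$ is closed, and the primitives of $\langle\gamma,\eta\rangle$ are the action variables. By (2.1), $x\eta$ is holomorphic at $x=\infty$.

### b) The space of leaves

Letting $x$ vary gives a non-singular foliation of $I=B\times\mathbb P^1$ by closed subvarieties. From now on "leaf" refers to this foliation. Local systems on $B$ are pulled back to $I$ without change of notation.

A foliation with algebraic leaves is generically a fibration [GM]. The family of general leaves maps injectively and birationally to $I$, so it is an open subset. We thus have a dense open union of leaves $I^\circ\subset I$, and a topologically locally trivial map
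$$q:I^\circ\to Z$$
onto a smooth variety, whose fibres $L_z$ are leaves. Put $\ell_b=I^\circ\cap(\{b\}\times\mathbb P^1)$. Over a dense open set $B^\circ\subset B$, the punctures of $\ell_b$ form a finite étale cover. We shrink $B^\circ$ freely, but the leaves stay as they are.

**Lemma (2.2).** *Every leaf, whether or not it lies in $I^\circ$, has finite holonomy.*

*Proof.* Take an irreducible subvariety $\tau$ of complementary dimension, transversal to the leaf at a point $y$. On a dense open subset of $\tau$, the fibres of $q$ have at most $d$ points, for some $d$. If $h_0,\dots,h_d$ were distinct holonomy germs, then for general $y'\in\tau$ near $y$ the $h_j(y')$ would be $d+1$ distinct points of one such fibre. ∎

### c) Inert and moving periods

Local systems have rational coefficients unless otherwise stated. A *wall* is an irreducible hypersurface $D\subset I$ which is a union of leaves and dominates $B$. Examples are the sets $B\times\{x\}$, and the components of $I-I^\circ$ which dominate $B$. A vector in a local system is *finite along a leaf* if it has finite orbit under the fundamental group of the leaf.

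A simple local system on a dense open subset of $B$ is *inert* if it has a non-zero vector which is finite along the general leaf of some wall. An arbitrary local system is inert if all its simple constituents are. In particular, local systems with finite monodromy are inert.

**Lemma (2.3).** *Let $N$ be a local system on $B$ with no non-zero inert subsystem. For general $b$ and every $x\in\mathbb P^1$, no non-zero vector of $N_b$ is finite along the leaf through $(b,x)$.*

*Proof.* Let $D$ be a wall. On a dense open subset $D^\circ$ the leaves form a locally trivial fibration, so the finite vectors form a subsystem of $N|_{D^\circ}$. If it is non-zero, it meets the socle (the sum of the simple subsystems). The image of $\pi_1(D^\circ)$ has finite index in $\pi_1(B)$, and in characteristic zero restriction to a subgroup of finite index does not change the socle. So a simple subsystem of $N$ would be inert, a contradiction.

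Applying this to the components of $I-I^\circ$ settles the punctures. On $I^\circ$ the finite vectors have constant rank, and it suffices to apply it to a general $B\times\{x\}$. ∎

**Lemma (2.4).** *Let $\mathbb M$ be a local system on $Z$. The sum, over the punctures of $\ell_b$, of the invariants of the local monodromy of $q^*\mathbb M$ forms an inert local system on $B^\circ$. The same holds for the coinvariants.*

*Proof.* Both are sums of direct images of local systems $\mathcal N$ on walls $D\subset I-I^\circ$. A loop with trivial holonomy in a leaf of $D$ deforms to a loop in each nearby leaf, and $q^*\mathbb M$ is constant along those in $I^\circ$. So such a loop acts trivially on $\mathcal N$. By (2.2), every vector of $\mathcal N$ is finite along the leaves.

By Frobenius reciprocity, a simple constituent of the direct image of $\mathcal N$ contains, after pulling back to $D$, a constituent of $\mathcal N$. It is therefore inert. ∎

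We use the following facts from Hodge theory.

- The cohomological constructions below give admissible variations of mixed Hodge structure, and morphisms between them [Sa].
- A polarizable variation is semisimple as a local system, and its isotypic components are subvariations [De].
- The flat sections of an admissible variation form a constant subvariation [SZ].
- If $\mathbb M$ is polarizable of weight $w$ on $j:\ell\hookrightarrow\mathbb P^1$, then $H^1(\mathbb P^1,j_*\mathbb M)$ is pure of weight $w+1$ [Zu].

All our variations contain an invariant lattice, so those of type $(1,1)$ have finite monodromy.

**Lemma (2.5).** *Let $N$ be a variation with Hodge types $(1,0),(0,1),(1,1)$. Its largest inert subsystem $N^{\rm in}$ is a subvariation, and $W_1(N/N^{\rm in})$ has no inert constituent.*

*Proof.* The inert isotypic components of $W_1N$ form a subvariation, and we divide by it. Then $N^{\rm in}$ injects into ${\rm Gr}^W_2N$, so it is the largest subsystem with finite monodromy. On a finite cover this is the space of flat sections, hence a subvariation. ∎

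Let $H^\flat$ be the smallest subvariation of $R^1\pi_*\mathbb Q$ whose complexification contains the classes of the time forms. Subvariations over a dense open set extend to $B$, so $H^\flat$ is also minimal over $B^\circ$. We define $H$, and the abelian schemes $A$ and $A^{\rm mov}$ up to isogeny, by
$$H=H^\flat/(H^\flat)^{\rm in},\qquad H^1(A_b)=W_1H^\flat_b,\qquad H^1(A_b^{\rm mov})=W_1H_b.\tag{2.6}$$
If $M_b$ is open in an abelian variety on which the flows are linear, the time forms are its holomorphic one-forms, and $A_b$ is that variety.

Lemma (2.3) applies to $H$. From now on $\eta$ takes its values in $H\otimes\mathbb C$.

### d) The periods of the leaves

On $Z$, set
$$\mathbb V_z=H^1(L_z,H),\qquad \mathbb L=W_2\mathbb V,\qquad s(z)=[\eta]\in\mathbb V_z\otimes\mathbb C.$$
The section $s$ is holomorphic, and so is $xs$ at $x=\infty$. In the situation of Theorem 2, $s$ is the class of the symplectic form in the graded piece $H^1(L_z,R^1\pi_*\mathbb C)$ of the Leray filtration.

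**Lemma (2.7).** *The weights of $\mathbb V$ are at least two. The Hodge structure $\mathbb L_z$ is a subquotient of $H^2$ of a smooth projective model of the symplectic leaf $\pi^{-1}(L_z)$.*

*Proof.* As $L_z$ is smooth, $H^1(L_z,{\rm Gr}^W_wH)$ has weights at least $w+1$. This gives the first claim, and shows that $\mathbb L_z$ is a quotient of $W_2H^1(L_z,W_1H)$.

Now $W_1H$ is a summand of $R^1\bar\pi_*\mathbb Q$, and the Leray spectral sequence of $\bar\pi$ degenerates. So $\mathbb L_z$ is a subquotient of $W_2H^2(\bar\pi^{-1}(L_z))$. The latter is a quotient of $H^2$ of any smooth compactification. ∎

## 3. Action variables and spectral curves

### A) The Cauchy formula

An action variable is usually defined only up to a Casimir. The absence of inert subsystems lets us fix this ambiguity holomorphically near every $x$, the punctures included. The different choices differ by periods of the leaves.

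**Proposition (3.1).** *Let $b$ be general, $\gamma\in H_b^*$ and $\lambda\in\mathbb C$. There is a cycle $\Gamma$ on $\ell_b-\{\lambda\}$, with coefficients in $\mathbb V^*$, such that*
$$a=\frac1{2\pi i}\int_\Gamma\frac{s\,dx}{x-\lambda}\tag{3.2}$$
*is, near $b$, a primitive of $\langle\gamma,\eta\rangle$ along the leaves of $\Pi_\lambda$.*

*Proof.* Fix any $x_0\in\mathbb P^1$, and let $L$ be the leaf through $(b,x_0)$. The loops with trivial holonomy form a subgroup of finite index in $\pi_1(L)$. By (2.3) it has no invariants in $H_b$, hence no coinvariants in $H_b^*$. We can therefore write
$$\gamma=\sum_j(u_j\gamma_j-\gamma_j),$$
where $\gamma_j\in H_b^*$ and the loops $u_j$ have trivial holonomy.

These loops deform to loops $u_j(y)$, based at $y$ and lying in the leaf through $y$, for all $y\in I$ near $(b,x_0)$. The chain $C(y)=\sum u_j(y)\otimes\gamma_j$ has boundary $\gamma$, placed at $y$. The function
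$$y\mapsto\int_{C(y)}\eta$$
is holomorphic, as one sees by computing it with local leafwise primitives of $\eta$. It vanishes at $x=\infty$. Moving $y$ along a path in its leaf changes $C(y)$, up to homology, by that path with coefficient $\gamma$. So the function is a leafwise primitive of $\langle\gamma,\eta\rangle$.

Now triangulate $\mathbb P^1$ so finely that each closed triangle $T$ carries such a family of chains $C_T$, with function $a_T$, over one neighbourhood of $b$. Arrange that the edges avoid $\lambda$, $\infty$ and the punctures. Put
$$\Gamma=\sum_T\partial T\otimes C_T.$$
The coefficient of an edge is the difference of two chains with the same boundary, so it lies in $H_1(L_z,H^*)=\mathbb V_z^*$. The coefficients cancel at each vertex, so $\Gamma$ is a cycle.

If $T_0$ is the triangle containing $\lambda$, Cauchy's theorem gives
$$\int_\Gamma\frac{s\,dx}{x-\lambda}=\sum_T\oint_{\partial T}\frac{a_T\,dx}{x-\lambda}=2\pi i\,a_{T_0}(\cdot,\lambda).$$
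There is no residue at infinity, since $a_T$ vanishes there. ∎

Theorem 2 is a special case.

We next differentiate (3.2) along $i_\lambda v$. Since $s$ is constant on the leaves, $\nabla_{i_xv}s=0$, and so $\nabla_{i_\lambda v}s=(\lambda-x)\nabla_{i_1v}s$. Thus, near $b$,
$$\langle\gamma,[v]\rangle=-\frac1{2\pi i}\int_\Gamma(\nabla_{i_1v}s)\,dx.\tag{3.3}$$
The integrand is holomorphic on all of $\ell_b$; at infinity this follows from $\nabla_{i_1v}s=-x^{-1}\nabla_{i_0v}s=O(x^{-2})$. The integral therefore depends only on the class of $\Gamma$ in $H_1(\ell_b,\mathbb V^*)$.

### B) The spectral curve

**Proposition (3.4).** *Over $B^\circ$, the variation $H_1(A^{\rm mov}_b)$ is isomorphic to a subvariation of $H^1(\mathbb P^1,j_*(\mathbb L^*|_{\ell_b}))$.*

*Proof.* For $y\in I^\circ$, let $\mathcal E_y=H_1(L,y;H^*)$, where $L$ is the leaf through $y$. By (2.3), $H_0(L,H^*)=0$, so there is an exact sequence of variations on $I^\circ$:
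$$0\to q^*\mathbb V^*\to\mathcal E\to H^*\to0.$$
The last term is constant on $\ell_b$. The connecting map is a morphism of variations over $B^\circ$,
$$\epsilon:H_b^*\to H^1(\ell_b,\mathbb V^*).\tag{3.5}$$
We first show that $\epsilon$ is injective on ${\rm Gr}^W_{-1}H^*=H_1(A^{\rm mov})$.

The chains $C_T$ are flat lifts of $\gamma$ to $\mathcal E$ over the triangles. Hence $\Gamma$, viewed as a locally finite cycle, is Poincaré dual to $\pm\epsilon(\gamma)$. Let $N=\ker\epsilon$. If $\gamma\in N$, then $\Gamma$ is homologous to a sum of small circles round the punctures, with coefficients invariant under the local monodromy. By (2.4), such sums form an inert local system.

The right side of (3.3) maps that local system to the sheaf of holomorphic sections of $F^*$. The image contains the sections $v\mapsto\langle\gamma,[v]\rangle$ for all $\gamma\in N$. So $N/N_0$ is inert, where $N_0\subset N$ is the subsystem annihilating all the time forms.

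Dually, the classes of the time forms in the quotient $N^*$ of $H$ lie in $(N^*)^{\rm in}\otimes\mathbb C$. By (2.5) and the minimality of $H^\flat$, all of $N^*$ is inert. But $W_1H$ has no inert constituent. Therefore $W_1N^*=0$, which is the injectivity claimed.

Now filter $\mathbb V^*$ by weight. For the graded piece $\mathbb M$ of weight $w\le-2$ we have
$$0\to H^1(\mathbb P^1,j_*\mathbb M)\to H^1(\ell_b,\mathbb M)\to\bigoplus_{\rm punctures}({\rm coinvariants\ of\ }\mathbb M)(-1).$$
The last term is inert by (2.4). The first is pure of weight $w+1$, so it contributes to weight $-1$ only when $\mathbb M=\mathbb L^*$. Since $H_1(A^{\rm mov})$ has no inert constituent, the proposition follows from the semisimplicity of polarizable variations. ∎

*Proof of Theorem 1.* By (2.7) and the hypothesis, $\mathbb L$ is of type $(1,1)$, so it has finite monodromy. Let $X\to Z$ be the Galois cover trivializing it, with group $G$. Let $S_b$ be the smooth completion of the preimage of $\ell_b$. Then
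$$H^1(\mathbb P^1,j_*\mathbb L^*)=(H^1(S_b)\otimes\mathbb L_z^*)^G,$$
which is a summand of a sum of copies of $H_1(S_b)$. Morphisms of these variations come from homomorphisms of abelian schemes, up to isogeny [De]. So (3.4) makes $A^{\rm mov}$ a factor of a power of ${\rm Jac}(S_b)$.

Equation (1.1) is the minimal polynomial of a primitive element $\zeta$ of $\mathbb C(X)$ over $\mathbb C(Z)$. Its coefficients are functions on $Z$, that is, Casimirs. ∎

**Corollary (3.6).** *Under the hypotheses of Theorems 1 and 2, the flows have a Lax matrix $\phi(x)$, rational in $x$ and defined up to conjugation. Its spectral invariants at $x$ are Casimirs of $\Pi_x$, and it determines the point of the torus up to finitely many choices.*

*Proof.* Replace $X$ by several copies of itself, adding a different constant to $\zeta$ on each. Theorem 1 gives an affine linear map $M_b\to{\rm Jac}(S_b)$ with finite fibres. As in [Be] and [HH], push the resulting line bundle down to $\mathbb P^1$, and let $\phi$ be multiplication by $\zeta$.

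Generically the direct image has fixed splitting type, so $\phi$ is a matrix, defined up to the automorphisms of a fixed bundle. Modulo these, it determines the line bundle. Its characteristic polynomial (1.1) has distinct roots and is constant along the flows, which are therefore of Lax form. ∎

## 4. Lenard chains and root systems

Let $\mathbf B$ be the space of $k$-tuples of polynomials $b(x)=(b_1(x),\dots,b_k(x))$ with $\deg b_i\le d_i$, where all $d_i\ge1$. The pencil is *given by Lenard chains* if $B$ is open in $\mathbf B$ and the leaves are the open parts of the affine subspaces $\{b(x)=u\}$. Casimirs common to the whole pencil are supposed fixed at general values. Then $Z$ is open in the total space $\mathbf Z$ of $\bigoplus\mathcal O(d_i)$, and $\ell_b$ is the graph of $b$.

Put $K=H^1(A')$. The degeneration hypothesis of Theorem 3 means the following. There is an irreducible hypersurface $Y\subset\mathbf B$, not a union of subspaces $\{b(x)=u\}$, round which the monodromy $t$ of $K$ is unipotent with ${\rm rank}(t-1)=1$.

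As $A'$ is simple, $K$ is isotypic, and ${\rm End}(K)$ is a simple algebra. It acts on the line ${\rm Im}(t-1)$, so it equals $\mathbb Q$. Thus $K_{\mathbb C}$ is irreducible.

**Lemma (4.1).** *For general $b$, the map $\pi_1(\ell_b)\to\pi_1(Z)$ is onto. This remains true when $Z$ is shrunk.*

*Proof.* Fix a general $z\in Z$, and let $U$ be the total space of the curves $\ell_b$, $b\in B^\circ$, passing through $z$. Polynomials of degree $d_i\ge1$ can be prescribed at two points. So $U\to Z$ is dominant with irreducible general fibre, and $\pi_1(U)\to\pi_1(Z)$ is onto. But $U$ is a fibration with fibre $\ell_b$, and it has a section which is contracted to $z$. ∎

We need the inversion theorem for the Radon transform ([Br]; see also [KW, Ch. IV]), in the following case.

*Let $\Lambda$ be a non-constant irreducible complex local system on a dense open subset of a projective plane. The local system $m\mapsto H^1(m,j_*\Lambda)$ on the general lines $m$ has at most one non-constant constituent, counted with multiplicity. If it has one, say $K_0$, then $\Lambda$ is the only non-constant constituent obtained from $K_0$ by the same construction in the dual plane.*

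*Proof of Theorem 3.* Since $A'$ has a spectral curve, there is, after shrinking $Z$, an irreducible complex local system $\Lambda$ on $Z$ with finite monodromy such that $K_{\mathbb C}$ is a summand of
$$\mathcal R(\Lambda)_b=H^1(\mathbb P^1,j_*(\Lambda|_{\ell_b})).$$

*i) $Y$ is tangent to leaves.* The evaluation map $\mathbf B\times\mathbb P^1\to\mathbf Z$ is a submersion. Pull back the intersection complex of $\Lambda$ by it, and push forward to $\mathbf B$. Generically $\mathcal R(\Lambda)$ is a cohomology sheaf of the result.

By [KS, 5.4.4 and 5.4.5], every covector in the singular support of this complex annihilates $\{\delta\in\mathbf B:\delta(\lambda)=0\}$ for some $\lambda\in\mathbb P^1$. Since $t\ne1$, the singular support contains the conormal to $Y$. So at a general point $b$, the hypersurface $Y$ is tangent to the leaf of some $\Pi_\lambda$. By hypothesis it does not contain that leaf. Changing the coordinate $x$, we may take $\lambda$ finite.

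*ii) Restriction to a plane.* Take a general tuple $v(x)$ with $\deg v_i\le d_i-1$, and let $P$ be the projective completion of
$$\{b+(\alpha+\beta x)v:\ \alpha,\beta\in\mathbb C\}.$$
The vectors $v$ and $xv$ span $\mathbf B$ as $v$ varies, so $P$ is transversal to $Y$ at $b$. The tangent line to $Y\cap P$ there is $b+\mathbb C(x-\lambda)v$, which by i) is not contained in $Y$. Hence the component $C$ of $Y\cap P$ through $b$ is not a line.

A line $\alpha+\beta x_0={\rm const}$ of $P$ lies in a leaf of $\Pi_{x_0}$. This defines a rational map $P^\vee\dashrightarrow Z$, which sends the pencil of lines through $b'\in P$ to $\ell_{b'}$. By (4.1), the pull-back $\Lambda_P$ of $\Lambda$ is irreducible and has the same monodromy group as $\Lambda$.

By the inversion theorem, $\mathcal R(\Lambda)|_P$ has at most one non-constant constituent $K_0$. Its summand $K_{\mathbb C}|_P$ is semisimple and has monodromy $t$ round $C$. So $K_{\mathbb C}|_P$ is the sum of $K_0$ and a constant system. Moreover $\Lambda_P$ is the non-constant constituent of $m\mapsto H^1(m,j_*K_0)$.

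*iii) The monodromy of $\Lambda$ contains a reflection.* Let $m$ move round a general tangent line $m_0$ of $C$. This line is simply tangent to $C$ at one point, and is elsewhere transversal to the singular locus of $K_0$. Only the point of tangency contributes vanishing cycles.

Near that point, $j_*K_0$ is an extension of the sheaf $j_!\mathbb C$ by a constant sheaf. Its vanishing cycles are therefore those of the two colliding points of $m\cap C$. They form a line on which the monodromy is $-1$. The monodromy is trivial on the cohomology of the special fibre, so the vanishing cycle sequence shows that it acts on $H^1(m,j_*K_0)$ as a reflection of order two. The other constituents being constant, it also acts as a reflection on $\Lambda_P$.

*iv) The root system.* By ii), $K$ determines $\Lambda_P$, and by (4.1) it determines $\Lambda$. As $K$ is rational, $\Lambda$ is isomorphic to all its Galois conjugates. Its Schur index divides the multiplicity of the eigenvalue $-1$ of a reflection, which is one. So $\Lambda$ has a rational form $\Lambda_{\mathbb Q}$.

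Let $G$ be its monodromy group, $X\to Z$ the corresponding cover, and $W$ the normal subgroup generated by the reflections in $G$. A finite rational reflection group is a Weyl group. Since $G$ is irreducible, $\Lambda_{\mathbb Q}$ is the sum of the reflection representations of the irreducible factors of $W$, and $G$ permutes these transitively.

Choose a reduced root system $R_1$ for one factor. The stabilizer of that factor permutes the root lines and preserves lengths. The ratio of the squared lengths of long and short roots is not a rational square, so the stabilizer preserves $R_1$. Then $R=GR_1$ satisfies $W(R)\subset G\subset{\rm Aut}(R)$.

*v) The Prym variety.* Its first cohomology is $\mathcal R(\Lambda_{\mathbb Q})$. By ii) this is $K\oplus K'$, where $K'$ has trivial monodromy on $P$. The space of maps of local systems $K\to\mathcal R(\Lambda_{\mathbb Q})$ is thus a Hodge structure of rank one and weight zero. So the splitting respects Hodge structures.

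The variation $K'$ is constant on the general plane $P$. The directions of these planes span $\mathbf B$, so the period map of $K'$ is constant. ∎

## 5. Explicit formulae and examples

*i) Algebraic periods.* Suppose that $\mathbb L$ has finite monodromy and that $s$ lies in $\mathbb L\otimes\mathbb C$. By the regularity of the Gauss–Manin connection, the components of $s$ are rational functions $\zeta_j$ on $X$. Then (3.2) is a sum of Abelian integrals on $S_b$:
$$a=\frac1{2\pi i}\sum_j\oint_{\Gamma_j}\frac{\zeta_j\,dx}{x-\lambda}.$$
This is the shape of the integrand in formula (4.8) of [HH], for their pencil (4.7). The role of the eigenvalues of the Lax matrix is played by the periods of the symplectic form.

*ii) Inert systems.* Let $h_1,\dots,h_g$ be any algebraic Liouville integrable system on a symplectic variety $(M_0,\Pi)$, with vector fields $X_{h_i}$. On $M_0\times\mathbb C^g$, put
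$$\Pi_x=\Pi+x\sum_iX_{h_i}\wedge\frac{\partial}{\partial c_i}.$$
This pencil satisfies our two assumptions, with Casimirs $c_i\pm xh_i$ (the sign depends on conventions). The $h_i$ are Casimirs of $\Pi_\infty$, so the Liouville fibre is constant along the leaves of the wall $B\times\{\infty\}$. Thus $A=A^{\rm in}$.

*iii) Proof of Theorem 4.* Let $f(y,w_0,w_1)=0$, with $y\in\mathbb C^3$, be a very general quartic threefold $Q\subset\mathbb P^4$. For $b=(p,r)\in\mathbb C^3\times\mathbb C^3$, put $f_b(y)=f(y,\,p\cdot y,\,r\cdot y)$. Let $B$ be the set where the plane quartic $f_b=0$ is smooth, and $M\to B$ the family of Jacobians.

Three general points of $Q$ lie on one of these curves. Taking four times their sum minus three times the canonical divisor gives a dominant map $Q^3\dashrightarrow M$. So $M$ is rationally connected, of dimension nine.

Let $\Omega$ be the standard form on $\mathbb P^2$. The differentials $e_i={\rm Res}\,(y_i\Omega/f_b)$ give linear coordinates $t_i$ on the fibres. Set
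$$\Pi_x=\sum_{i=1}^3\Big(\frac{\partial}{\partial r_i}-x\frac{\partial}{\partial p_i}\Big)\wedge\frac{\partial}{\partial t_i}.\tag{5.1}$$
The derivative of a period $\oint e_i$ with respect to $p_j$ is the period of $-{\rm Res}\,(y_iy_jf_{w_0}\Omega/f_b^2)$, which is symmetric in $i,j$. The same holds for $r_j$. So (5.1) is invariant under the period lattice, and descends to a Kronecker pencil on $M$.

This pencil is algebraic, because linear algebraic conditions determine it: its contraction with $\pi^*T^*B$ is prescribed, and it vanishes on the conormal bundle of the zero section. Its Casimirs are the three Lenard chains $p_i+xr_i$.

Suppose that there is an inert factor. For very general $b$ the Jacobian is simple, so it would be constant along some leaf through $b$. By the infinitesimal Torelli theorem, the three quartics $y_i(f_{w_1}-xf_{w_0})$ would lie in the Jacobian ideal of $f_b$, for some $x\in\mathbb P^1$. By Macaulay duality, so would the cubic $f_{w_1}-xf_{w_0}$. But the Jacobian ring has dimension seven in degree three, and at $b=0$ the cubics $f_{w_0},f_{w_1}$ are arbitrary. They are thus independent in that ring for general $b$, a contradiction.

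Suppose finally that there is a non-zero homomorphism $h:{\rm Jac}(S_b)\to M_b$, for an irreducible cover $X\to Z$ of degree $m$. By (4.1), $S_b$ is connected. For $\xi\in S_b$, let $\nu(\xi)$ be the image under $h$ of the class of $m\xi$ minus a fibre of $S_b\to\mathbb P^1$. Then $\nu$ is a rational map $I^\circ\times_ZX\dashrightarrow M$, non-constant on $S_b$.

A very general point of $X$ gives, through $\nu$, a rational section of $M$ over a leaf. That leaf is the family of plane sections of the quartic surface
$$Q\cap\{w_0+xw_1=u\cdot y\},$$
whose Picard group is generated by $\mathcal O(1)$, by the Noether–Lefschetz theorem. The universal plane section is a $\mathbb P^2$-bundle over this surface. Hence every line bundle on the generic section is a power of $\mathcal O(1)$, and every rational section of the Jacobian is torsion. It follows that $\nu$ has finite order and is constant on $S_b$, a contradiction. ∎

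The symplectic leaves in this example are open parts of Mukai's moduli spaces of sheaves on K3 surfaces [Mu], so they carry one holomorphic two-form. Under a genericity condition, this is the only way in which $\mathbb L$ can fail to be of type $(1,1)$.

**Proposition (5.2).** *Suppose that the $M_b$ are abelian varieties with $g\ge2$. Let $c$ be the Donagi–Markman cubic* [DM] *of the general leaf. Suppose that the only endomorphisms $\rho$ of $F$ for which $c(\rho u,v,w)$ is symmetric are the scalars. Then $h^{2,0}(\mathbb L)\le1$.*

*Proof.* A class in $\mathbb L_z^{2,0}$ is represented by a closed holomorphic two-form vanishing on the tori. Contraction turns it into a closed one-form $\eta'$ on $L_z$ with values in $F$, and we write $\eta'=\rho\eta$. Modulo $F$, the equation $\nabla\eta'=0$ says that $c(\rho u,v,w)$ is symmetric. So $\rho$ is a function, and $d\rho\wedge\eta=0$. Since $g\ge2$, $\rho$ is constant. ∎
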